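\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{cite}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\del}{\partial}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\bk}{\mathrm{bulk}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Generalized Wentzell boundary conditions\\ and the method of images}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Zahn's theorem that the Klein--Gordon equation with generalized Wentzell boundary conditions, on a half-space or a strip, is well-posed and causal. The data are continued across the boundary by a first order ordinary differential equation and then evolved freely. Neither spectral theory nor elliptic regularity is needed. For the quantized field, we obtain the holographic map from a single formula, valid in both geometries.
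\end{abstract}

\section{Introduction}

Field theories on space-times with a time-like boundary are a natural testing ground for holography. Before quantizing such a theory, one has to know that its classical dynamics exists and respects causality. For Dirichlet or Neumann conditions on a flat wall, this follows at once from the method of images. If the wall has degrees of freedom of its own, the usual route is much longer and leads through operator theory. We show that for the model studied by Zahn \cite{Zahn} the short route is still open.

The model is a real scalar field on $M = \R \times \Sigma$, where $\Sigma = \R^{d-1} \times I$ is the half-space, $I = [0,\infty)$, or the strip, $I = [0,\ell]$. Its action is the Klein--Gordon action on $M$ plus $c$ times the Klein--Gordon action on $\del M$. The field equations are
\begin{align}
\label{eq:bulk}
 (-\Box + \mu^2) \phi & = 0 && \text{in } M, \\
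\label{eq:bdy}
 (-\Box_{\del M} + \mu^2) \phi & = c^{-1} \del_\perp \phi && \text{on } \del M,
\end{align}
with $\del_\perp$ the derivative along the inward normal. Equation \eqref{eq:bdy} is called a generalized Wentzell boundary condition.

The main theorem on this system \cite[Prop.~4]{Zahn} says that smooth compatible Cauchy data, of arbitrary growth, have a unique smooth solution, and that this solution obeys local energy estimates of all orders. In particular, propagation is causal. The proof in \cite{Zahn} realizes the spatial operator as a self-adjoint operator on $L^2(\Sigma) \oplus L^2(\del\Sigma)$, identifies the domains of all its powers, and glues solutions of Sobolev class together. Dappiaggi, Drago and Ferreira \cite{DDF} later treated static space-times by means of boundary triples and spectral calculus. Bounded domains, with damping and sources, were studied by Vitillaro \cite{Vitillaro}.

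We start instead from the fact, noted in \cite{Zahn}, that \eqref{eq:bulk} removes all tangential derivatives from \eqref{eq:bdy}. What remains can be written as
\begin{equation}
\label{eq:Neumann}
 \del_\perp (1 - c\,\del_\perp) \phi = 0 \qquad \text{on } \del M .
\end{equation}
This is the Neumann condition for $(1 - c\,\del_\perp)\phi$. So we continue the data across the boundary in such a way that this combination is even, and solve the free equation on Minkowski space. The result is smooth up to the boundary by construction. The estimates then follow from one integration by parts.

Reflections adapted to a boundary condition are not new. The closest precedent is due to Bobrowski \cite{Bobrowski}, who used them to construct cosine families for the one-dimensional Laplacian with Feller--Wentzell conditions on spaces of continuous functions. For the massless field on the half-line, our existence proof is in substance his. Repeated reflections on an interval appear in \cite{CKW, BobrowskiMugnolo}. Bondurant and Fulling \cite{BondurantFulling} used a first order operator to reduce Robin to Dirichlet conditions, and Costeri, Dappiaggi, Ju\'arez-Aubry and Singh \cite{CDJS} obtained the causal Robin propagators on half-Minkowski space in this way. The energy that we use is the one of \cite{Zahn, Vitillaro}, and localizing it by a moving weight is a standard device. Our contribution is to show that these elementary tools give the whole of Zahn's theorem, in every dimension.

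Section~\ref{sec:Wave} contains the proof; the theorem is Proposition~\ref{prop:Main}. It includes the strip and the massless case, which are only sketched in \cite{Zahn}. In Section~\ref{sec:Quantization}, we give an equally short proof of the holographic correspondence \cite[Prop.~14]{Zahn}. Section~\ref{sec:Relation} compares the argument with earlier ones.

\subsection*{Notation and conventions}

We assume $d \geq 1$, $\mu \geq 0$ and, except in Proposition~\ref{prop:Negative}, $c > 0$. Points of $\Sigma$ are written $y = (x,z)$, so that $\del_\perp = \del_z$ at $z = 0$ and $\del_\perp = -\del_z$ at $z = \ell$. A dot denotes $\del_t$, and $\Box = -\del_t^2 + \Delta$. Smooth always means smooth up to the boundary, and $C^\infty$ carries the topology of locally uniform convergence of all derivatives. The closed ball of radius $r$ about $y$ is $B_r(y)$. Since $\Sigma$ is convex, the future domain of dependence of a set $S \subset \Sigma$ placed at time zero is
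\[
 D^+(S) = \{ (t,y) \in M \mid t \geq 0, \ B_t(y) \cap \Sigma \subset S \}.
\]
We abbreviate
\[
 \int_S F \,\ud\nu = \int_S F \,\ud y + c \int_{S \cap \del\Sigma} F \,\ud x .
\]
In such integrals, $\nabla$ is the full spatial gradient in the bulk term and the tangential gradient $\nabla_x$ in the boundary term. For $d=1$, the boundary term is a sum over end points.

\section{The wave equation}
\label{sec:Wave}

The only input from the theory of partial differential equations is the Cauchy problem without boundary, see for example \cite[Sect.~3.2]{BGP}: for data in $C^\infty(\R^d)^2$, the equation $(-\Box + \mu^2) u = 0$ has exactly one smooth solution on $\R^{1+d}$; this solution depends continuously on the data; and $u(t,y)$ depends only on the data in $B_{|t|}(y)$.\footnote{For compactly supported data, $\hat u(t) = \cos(\omega t) \hat u_0 + \omega^{-1} \sin(\omega t) \hat u_1$ with $\omega(\xi) = (\xi^2 + \mu^2)^{1/2}$. Uniqueness and the domain of dependence follow from the proof of Proposition~\ref{prop:Energy} with $\Sigma = \R^d$. On any compact set, general data may then be replaced by compactly supported ones.} We call $u$ the \emph{free solution}.

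A function $f \in C^\infty(\Sigma)$ is \emph{compatible} if
\begin{equation}
\label{eq:Compatible}
 \del_\perp^{2j+1} (1 - c\,\del_\perp) f = 0 \quad \text{on } \del\Sigma, \qquad j = 0, 1, 2, \dots
\end{equation}
This is the condition imposed on the data in \cite{Zahn}. Every smooth solution is compatible at all times: by \eqref{eq:bulk}, $\del_z^{2j}$ acts on it as the tangential operator $(-\Box_{\del M} + \mu^2)^j$, which may be applied to \eqref{eq:Neumann}.

\begin{lemma}
\label{lemma:Extension}
Every compatible $f$ has an extension $Ef \in C^\infty(\R^d)$, linear and continuous in $f$, such that $(1 - c\,\del_z) Ef$ is even about $z = 0$ and, for the strip, $(1 + c\,\del_z) Ef$ is even about $z = \ell$.
\end{lemma}

\begin{proof}
Let $g = (1 - c\,\del_z) f$. By \eqref{eq:Compatible}, its odd $z$-derivatives vanish at $z = 0$, so $g(x,|z|)$ is smooth. Hence so is
\begin{equation}
\label{eq:Extension}
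 F(x,z) = e^{z/c} f(x,0) - \frac{1}{c} \int_0^z e^{(z-s)/c} g(x,|s|) \,\ud s ,
\end{equation}
the unique solution of $(1 - c\,\del_z) F = g(x,|z|)$ with $F(x,0) = f(x,0)$. For $z \geq 0$, $f$ solves the same initial value problem, so $F$ extends $f$. For the half-space, set $Ef = F$.

For the strip, we iterate. Suppose that $f$ has been extended smoothly to $-a \leq z \leq \ell + a$, with the two symmetries holding for $|z| \leq a$ and $|z - \ell| \leq a$, respectively. Initially $a = 0$. Then \eqref{eq:Extension} defines a smooth function for $|z| \leq \ell + a$. It agrees with $f$ for $-a \leq z \leq \ell + a$, because $g(x,|z|) = g(x,z)$ there. The mirror construction about $z = \ell$ gives a smooth function for $|z - \ell| \leq \ell + a$. Both equal $f$ on their common domain, so together they give the extension with $a + \ell$ in place of $a$. Each compact set is covered after finitely many steps, and each step is linear and continuous.
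\end{proof}

\begin{proposition}
\label{prop:Existence}
Let $\phi_0, \phi_1$ be compatible, and let $u$ be the free solution with data $(E\phi_0, E\phi_1)$. Then $u|_M$ solves \eqref{eq:bulk}, \eqref{eq:bdy}.
\end{proposition}

\begin{proof}
The function $(1 - c\,\del_z) u$ is a free solution whose data are even in $z$. By uniqueness it is even in $z$ at all times, so its $z$-derivative vanishes at $z = 0$. This is \eqref{eq:Neumann}. At $z = \ell$, use $(1 + c\,\del_z) u$.
\end{proof}

We turn to the estimates. The energy density is $e = \dot\phi^2 + |\nabla\phi|^2 + \mu^2 \phi^2$.

\begin{proposition}
\label{prop:Energy}
Let $\phi$ be a smooth solution of \eqref{eq:bulk}, \eqref{eq:bdy}. Let $T \geq 0$, and let $S_0, S_1 \subset \Sigma$ be $\nu$-measurable with $\{T\} \times S_1 \subset D^+(S_0)$. Then
\[
 \int_{S_1} e(T) \,\ud\nu \leq \int_{S_0} e(0) \,\ud\nu .
\]
\end{proposition}

\begin{proof}
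Let $v \in C_c^\infty(\Sigma)$, not necessarily vanishing on $\del\Sigma$. Multiply \eqref{eq:bulk} by $v$ and \eqref{eq:bdy} by $cv$, integrate by parts in space, and add. The terms $\int_{\del\Sigma} v\,\del_\perp\phi$ cancel, leaving
\[
 \int_\Sigma \big( v \ddot\phi + \nabla v \cdot \nabla\phi + \mu^2 v \phi \big) \,\ud\nu = 0 .
\]
Take $v = 2 w \dot\phi$, with a weight $w \in C_c^\infty([0,T] \times \Sigma)$. Since $2 |\dot\phi| |\nabla\phi| \leq e$, we get
\begin{equation}
\label{eq:Weight}
 \frac{\ud}{\ud t} \int_\Sigma w e \,\ud\nu
 = \int_\Sigma \big( \dot w e - 2 \dot\phi \,\nabla w \cdot \nabla\phi \big) \,\ud\nu
 \leq \int_\Sigma \big( \dot w + |\nabla w| \big) e \,\ud\nu .
\end{equation}

By inner regularity, we may assume that $S_1$ is compact and non-empty. Let $\eps > 0$. Mollifying $\dist(\cdot, S_1)$ on $\R^d$ gives a smooth $r$ with $|\nabla r| \leq 1$ and $|r - \dist(\cdot, S_1)| \leq \eps$. Let $\chi$ be smooth and non-increasing, equal to $1$ on $(-\infty, \eps]$ and to $0$ on $[2\eps, \infty)$. The weight $w = \chi(r + t - T)$ satisfies $\dot w + |\nabla w| \leq 0$, so \eqref{eq:Weight} yields
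\[
 \int_{S_1} e(T) \,\ud\nu \leq \int_{\{ y \in \Sigma \,\mid\, \dist(y, S_1) \leq T + 3\eps \}} e(0) \,\ud\nu .
\]
As $\eps \to 0$, the compact sets on the right decrease to $\bigcup_{y \in S_1} B_T(y) \cap \Sigma$, which is contained in $S_0$.
\end{proof}

With the bulk operator $L = -\Delta + \mu^2$, define
\[
 \norm{f}_{2j,S}^2 = \int_S (L^j f)^2 \,\ud\nu, \qquad
 \norm{f}_{2j+1,S}^2 = \int_S \big( |\nabla L^j f|^2 + \mu^2 (L^j f)^2 \big) \,\ud\nu .
\]
Thus $\norm{f}_{k,S}$ is the quantity denoted $\norm{(f, f|_{\del\Sigma})}_{\mathcal{D}_k(S)}$ in \cite{Zahn}. We can now state the main result.

\begin{proposition}[Well-posedness and causality]
\label{prop:Main}
Let $\Sigma$ be the half-space or the strip, $c > 0$ and $\mu \geq 0$. For compatible $\phi_0, \phi_1 \in C^\infty(\Sigma)$, the system \eqref{eq:bulk}, \eqref{eq:bdy} has exactly one solution $\phi \in C^\infty(M)$ with $\phi(0) = \phi_0$ and $\dot\phi(0) = \phi_1$. It depends continuously on the data, and $\phi(t,y)$ depends only on the data in $B_{|t|}(y) \cap \Sigma$. For all integers $k, m \geq 0$ and all $T, S_0, S_1$ as in Proposition~\ref{prop:Energy},
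\begin{equation}
\label{eq:Main}
 \norm{\del_t^m \phi(T)}_{k+1,S_1}^2 + \norm{\del_t^{m+1} \phi(T)}_{k,S_1}^2
 \leq \norm{\phi_0}_{k+m+1,S_0}^2 + \norm{\phi_1}_{k+m,S_0}^2 .
\end{equation}
\end{proposition}

\begin{proof}
Proposition~\ref{prop:Existence} gives a solution. It is continuous in the data because $E$ and the free evolution are.

Suppose that the data of a smooth solution vanish on $B_T(y) \cap \Sigma$, with $T > 0$. Applying Proposition~\ref{prop:Energy} at time $t$ to $B_{T-t}(y) \cap \Sigma$ gives $\dot\phi(t,y) = 0$ for $0 \leq t < T$, so $\phi(T,y) = 0$. By linearity and time reversal, this proves uniqueness and causality.

Finally, let $N_{m,k}(t,S) = \norm{\del_t^m \phi(t)}_{k+1,S}^2 + \norm{\del_t^{m+1} \phi(t)}_{k,S}^2$. From $L\phi = -\ddot\phi$ we have $\norm{\del_t^m \phi}_{k+2,S} = \norm{\del_t^{m+2} \phi}_{k,S}$, and hence $N_{m,k+1} = N_{m+1,k}$. So \eqref{eq:Main} reads $N_{m+k,0}(T,S_1) \leq N_{m+k,0}(0,S_0)$. This is Proposition~\ref{prop:Energy} for the solution $\del_t^{m+k} \phi$.
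\end{proof}

The proof of the theorem is now complete. We add two by-products.

\begin{remark}
For $S_0 = S_1 = \Sigma$, time reversal turns \eqref{eq:Main} into an equality. Moreover, data in $H^\infty(\Sigma) = \bigcap_n H^n(\Sigma)$ stay in this class. Indeed, by \eqref{eq:Extension} their extensions are of class $H^\infty$ within any bounded distance of $\Sigma$. A cutoff in $z$ at distance greater than $|t|$ from $\Sigma$ does not change $\phi(t)$, and the free evolution preserves $H^\infty(\R^d)$. This recovers the global statement \cite[Prop.~2]{Zahn}.
\end{remark}

For $c < 0$ the energy is indefinite, and \cite[Remark~6]{Zahn} doubts whether continuous dependence and causality can then be established. The reflection, however, works for either sign.

\begin{proposition}
\label{prop:Negative}
Except for \eqref{eq:Main}, Proposition~\ref{prop:Main} also holds for $c < 0$.
\end{proposition}

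\begin{proof}
Lemma~\ref{lemma:Extension} and Proposition~\ref{prop:Existence} only use $c \neq 0$. It remains to prove causal dependence for an arbitrary smooth solution, which includes uniqueness.

Let $F \in C^\infty(\R^d)$ have the symmetries of Lemma~\ref{lemma:Extension}, and let $B$ be a closed ball centered in $\Sigma$. We claim that $F = 0$ on $B \cap \Sigma$ implies $F = 0$ on $B$. If $(x,-b) \in B$ with $b > 0$, then $\{x\} \times [0,b] \subset B$. If $F$ vanishes on this segment, then $F(x,-b) = 0$ by \eqref{eq:Extension}. The same holds at $z = \ell$, and the claim follows by induction over the steps in the proof of the lemma.

Now let $\phi$ be a smooth solution, and extend it by $E$ with $t$ as a further parameter. The function $(-\Box + \mu^2) E\phi$ has the symmetries of the lemma and vanishes on $M$. By the claim it vanishes everywhere, so $E\phi$ is a free solution. If the data of $\phi$ vanish on $B_{|t|}(y) \cap \Sigma$, those of $E\phi$ vanish on $B_{|t|}(y)$, again by the claim. Hence $\phi(t,y) = 0$.
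\end{proof}

\section{Quantization}
\label{sec:Quantization}

Let $\mu > 0$. We recall the definition of the quantum field in \cite{Zahn}. Its modes are
\[
 \varphi_{k,q}(t,x,z) = \frac{e^{-i\omega t + ikx}}{\sqrt{2\omega (2\pi)^{d-1}}} \, u_q(z),
 \qquad \omega = \sqrt{k^2 + q^2 + \mu^2}.
\]
Here $k \in \R^{d-1}$, $q \geq 0$, and the $u_q$ are the real solutions of $-u'' = q^2 u$ that satisfy \eqref{eq:Neumann}, normalized with respect to the measure $\ud z + c\,\delta_{\del I}$. For the strip, $q$ runs through a discrete set. For the half-space, it runs through $[0,\infty)$, the normalization is to a delta function, and the sum below is an integral. For $f$ in the Schwartz space $\sS(M)$, the bulk field is the Fock space operator
\[
 \phi_\bk(f) = \sum_q \int \ud^{d-1}k \left( a(k,q) \int_M f \varphi_{k,q} + a(k,q)^* \int_M f \bar\varphi_{k,q} \right).
\]
For $f' \in \sS(\R^d)$, the boundary field $\phi|(f')$ is given by the same expression, with $\int_M f$ replaced by $\int_{z=0} f'$. The other face of the strip is equivalent to this one by symmetry.

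To express the bulk field through the boundary field, we write each mode in terms of its boundary value. This is the mode sum method familiar from Anti-de Sitter space \cite{HKLL, Morrison}, where it is also known that the kernel may be changed freely off the spectrum. We use this freedom to make the kernel a multiplier of Schwartz space.

\begin{proposition}
\label{prop:Holography}
For the strip and for the half-space, there is a continuous linear map $\sS(M) \ni f \mapsto f' \in \sS(\R^d)$ such that $\phi_\bk(f) = \phi|(f')$.
\end{proposition}

\begin{proof}
By \eqref{eq:Neumann}, $u_q'(0) = -c q^2 u_q(0)$, and therefore
\begin{equation}
\label{eq:Mode}
 u_q(z) = u_q(0) \, (1 + c\,\del_z) \cos qz .
\end{equation}
Cutting off the entire function $\cos\sqrt{s}$, we obtain $\gamma \in C^\infty(\R)$ with $\gamma(s) = \cos\sqrt{s}$ for $s \geq 0$ and $\gamma(s) = 0$ for $s \leq -1$. All its derivatives are bounded. Let a hat denote the Fourier transform in $(t,x)$, with kernel $e^{-i(p_0 t + \underline{p} x)}$, and set
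\begin{equation}
\label{eq:Holography}
 \widehat{f'}(p) = \int_I K(p,z) \hat f(p,z) \,\ud z, \qquad
 K(p,z) = (1 + c\,\del_z) \, \gamma\big( (p_0^2 - \underline{p}^2 - \mu^2) z^2 \big).
\end{equation}
Since $K$ and all its derivatives are polynomially bounded, this defines a continuous map from $\sS(M)$ to $\sS(\R^d)$. At $p = \pm(\omega, -k)$, \eqref{eq:Mode} gives $u_q(0) K(p,z) = u_q(z)$, so
\[
 u_q(0) \widehat{f'}(p) = \int_I u_q(z) \hat f(p,z) \,\ud z .
\]
Thus $a(k,q)$ and $a(k,q)^*$ have the same coefficients in $\phi|(f')$ as in $\phi_\bk(f)$.
\end{proof}

For the strip, this gives \cite[Prop.~14]{Zahn} without any information on the location of the eigenvalues or the size of $u_q(0)$. For the half-space, it is stated in \cite[Sect.~3]{Zahn} that $\widehat{f'}$ has in general no smooth continuation off the spectrum. Formula \eqref{eq:Holography} provides one. The reason is that $u_q(z)/u_q(0)$ is even in $q$.

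\begin{remark}
It is asked in \cite{Zahn} whether $f'$ can be taken to have compact support when $f$ does. For $d = 1$ it can. Use $\gamma(s) = \cos\sqrt{s}$ in \eqref{eq:Holography}, without a cutoff. The argument of $\gamma$ is bounded below for real $p$ and bounded $z$, so $f'$ is still a Schwartz function. For complex $p$, one of the roots $q$ of $q^2 = p^2 - \mu^2$ satisfies $|q - p| \leq \mu$. Hence $\widehat{f'}$ is entire and bounded by $C (1 + |p|) e^{R |\im p|}$, where $R$ is the maximum of $|t| + z$ on $\supp f$. By the Paley--Wiener--Schwartz theorem, $\supp f' \subset [-R,R]$.
\end{remark}

\section{Relation to other boundary conditions and earlier proofs}
\label{sec:Relation}

An integration by parts in \eqref{eq:Extension} gives, for $z \in I$,
\[
 Ef(x,-z) = -f(x,z) + 2 e^{-z/c} f(x,0) + \frac{2}{c} \int_0^z e^{-(z-s)/c} f(x,s) \,\ud s .
\]
This is the Dirichlet image followed by an exponential tail, the same tail that appears in the reflected pulse computed in \cite{Zahn}. As $c \to 0^+$, the right hand side tends to the Neumann image $f(x,z)$.

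For Robin conditions with a positive parameter, Bondurant and Fulling \cite{BondurantFulling} invert their first order operator by integrating from infinity. This requires a growth condition. We integrate from the boundary into the unphysical region instead. The data in $\Sigma$ are then left untouched, their growth plays no role, and a second wall only requires repeating the step.

Lemma~\ref{lemma:Extension} and Proposition~\ref{prop:Existence} take the place of four steps in \cite{Zahn}: self-adjointness on a domain of $H^2$ functions, the determination of the domains of all powers, the passage from Sobolev to smooth solutions, and the localization of compatible data. The first two rest on elliptic regularity for the coupled bulk--boundary operator. The only regularity statement at the boundary that we need is that the even extension of a function with vanishing odd derivatives is smooth. In the energy estimate, the smooth weight avoids integrating over the boundary of $D^+(S_0)$, which need not be smooth.

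The price is that the argument is tied to the setting of the theorem. It uses a flat boundary, a constant $c$, and the cancellation of tangential derivatives in \eqref{eq:Neumann}. It does not replace the methods of \cite{DDF, Vitillaro} on curved backgrounds or general domains.

\section{Conclusion}

Every smooth solution of \eqref{eq:bulk}, \eqref{eq:bdy} is the restriction of a free solution on Minkowski space, whose data are found by solving an ordinary differential equation. Together with a weighted energy inequality, this proves well-posedness and causality, with the estimates of \cite{Zahn} at all orders. The holographic map likewise comes from an ordinary differential equation in the normal direction.

It would be interesting to apply the extension $E$ to distributions and to read off the wave front sets of the Wentzell propagators from those of the free ones, as was done for Robin conditions in \cite{CDJS}.

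\end{document}
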